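\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\nw}{nw}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\cf}{cf}

\title[Net weight in $C(\omega_1)$]{Net weight in $C(\omega_1)$ via intersections of neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Juh\'asz, Soukup and Szentmikl\'ossy proved that super stick, a consequence of CH, gives every regular space in the class $C(\omega_1)$ a countable network. We give a simpler proof of this theorem and of its version for all uncountable regular cardinals. It works with intersections of closed neighborhoods and needs no closures or dense subsets.

The same argument removes the weight assumption from their theorem on hereditarily Lindel\"of spaces, answering a question of theirs. It also gives a short proof of a theorem of Dow and Juh\'asz on Cohen extensions.
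\end{abstract}

\maketitle

\section{Introduction}

Our set-theoretic notation is that of \cite{Kunen}, and $\kappa$ always denotes an uncountable cardinal. A family $\mathcal N$ of subsets of a space $X$ is a \emph{network} if for every point $x$ and every neighborhood $U$ of $x$ there is $N\in\mathcal N$ with $x\in N\subset U$. The \emph{net weight} $\nw(X)$ is the least infinite cardinal that bounds the size of some network. Neighborhoods need not be open. All we use about a regular space is that every neighborhood of a point contains a closed neighborhood of that point.

The following property is due to Hart and Kunen \cite{HK1} for $\kappa=\omega_1$, under the name suHG, and to R\'ios-Herrej\'on \cite{Rios} in general.

\begin{definition}
We write $X\in C(\kappa)$ if, whenever open neighborhoods $U(y)$ are assigned to the points of a set $Y\in[X]^\kappa$, there is $Z\in[Y]^\kappa$ such that $y\in U(z)$ for all $y,z\in Z$.
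\end{definition}

For regular $\kappa$, the pigeonhole principle shows that $\nw(X)<\kappa$ implies $X\in C(\kappa)$. The converse is obtained in \cite{JSS} from the next principle.

\begin{definition}\label{df:sigma}
$\Sigma(\kappa)$ asserts that there are sets $S_\zeta\in[\kappa]^{<\kappa}$, for $\zeta<\kappa$, with the following property. Every $I\in[\kappa]^\kappa$ has a subset $J$ of size $\kappa$ such that each $T\in[J]^{<\kappa}$ satisfies $T\subset S_\zeta\subset I$ for some $\zeta<\kappa$.
\end{definition}

The case $\kappa=\omega_1$ is Primavesi's \emph{super stick} \cite{Prim}. It follows from CH, since under CH we can list all countable subsets of $\omega_1$.

The earlier results closest to this note are the following.
\begin{enumerate}[(a)]
\item Hart and Kunen \cite{HK1}: consistently, some regular space in $C(\omega_1)$ has uncountable net weight. In \cite{HK1,HK2} they asked whether CH rules this out.
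\item Juh\'asz, Soukup and Szentmikl\'ossy \cite[Theorems 1.5 and 2.5]{JSS}: it does, and super stick is enough. This is Theorem \ref{tm:main} below.
\item Dow and Juh\'asz \cite{DJ}: in ZFC, some Hausdorff space in $C(\omega_1)$ has uncountable net weight, so regularity is needed in (b). They also extended the conclusion of (b) to Cohen extensions of models of CH, using (b) in their proof.
\end{enumerate}

Our purpose is to give a simpler proof of (b).

\begin{theorem}[\cite{JSS}]\label{tm:main}
Let $\kappa$ be a regular cardinal for which $\Sigma(\kappa)$ holds. Then every regular space $X\in C(\kappa)$ satisfies $\nw(X)<\kappa$. In particular, under super stick every regular space in $C(\omega_1)$ has a countable network.
\end{theorem}

The proof in \cite{JSS}, the only earlier one we know, is already short. We keep its opening move, which is to choose points and neighborhoods recursively so as to defeat $\kappa$ many candidate networks. The candidates there consist of singletons and closures of guessed sets of \emph{points}. To get a later point into one of these closures, that proof invokes the fact that all subspaces of a space in $C(\kappa)$ have density less than $\kappa$. This fact rests on a second recursion, which extracts a left-separated subspace.

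Our candidates are the intersections of guessed sets of \emph{neighborhoods}. The later points that matter lie in these intersections automatically, so the density step disappears, together with its recursion and all the closures. What the diagonalization then provides is an explicit neighborhood assignment that violates $C(\kappa)$. The complete proof is in Section \ref{sc:main}, and it uses only the definitions above.

Intersections of neighborhoods also occur in the proof of \cite[Theorem 2.2]{JSS}. There all small intersections of open sets are enumerated in advance, which requires the assumption $\mathrm w(X)=\kappa$, and the authors ask whether this assumption can be dropped. We index the intersections by sets of stages of the recursion instead, and this answers the question. Below, $\widehat h(X)$ is the least cardinal $\mu$ such that $X$ has no right-separated subspace of size $\mu$.

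\begin{theorem}\label{tm:hl}
If $X\in C(\kappa)$ is regular and $\kappa^{<\mu}=\kappa$ for $\mu=\widehat h(X)$, then $\nw(X)<\kappa$. In particular, every hereditarily Lindel\"of regular space in $C(\mathfrak c)$ has net weight less than $\mathfrak c$.
\end{theorem}

The argument also runs directly in a Cohen extension. This gives the following result of Dow and Juh\'asz, which contains \cite[Theorem 1.6]{JSS}.

\begin{theorem}[\cite{DJ}]\label{tm:cohen}
Assume CH and let $\lambda$ be any cardinal. Then $\Fn(\lambda,2)$ forces that every regular space in $C(\omega_1)$ has a countable network.
\end{theorem}

\section{$\Sigma(\kappa)$ and small networks}\label{sc:main}

We first restate for sequences the half of $C(\kappa)$ that we need. One-sided conditions of this kind were already considered in \cite{HK1}.

\begin{fact}\label{fc:seq}
Let $\kappa$ be regular and $X\in C(\kappa)$. If $U_\alpha$ is a neighborhood of $x_\alpha\in X$ for each $\alpha<\kappa$, then there is $I\in[\kappa]^\kappa$ such that $x_\alpha\in U_\nu$ whenever $\nu<\alpha$ are in $I$.
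\end{fact}

\begin{proof}
The map $\alpha\mapsto x_\alpha$ is constant or injective on some set of size $\kappa$. In the first case take that set. In the second, apply $C(\kappa)$ to its points and the interiors of their neighborhoods.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Suppose that $\nw(X)\ge\kappa$, and let $\langle S_\zeta:\zeta<\kappa\rangle$ witness $\Sigma(\kappa)$. By recursion on $\alpha<\kappa$ we choose a point $x_\alpha$ and a closed neighborhood $F_\alpha$ of it, writing
\[
F(A)=\bigcap_{\nu\in A}F_\nu,\qquad F(\emptyset)=X.
\]
At stage $\alpha$ the sets $F(S_\zeta\cap\alpha)$, for $\zeta<\alpha$, are already defined and are too few to form a network. As $X$ is regular, we can choose $x_\alpha$ and $F_\alpha$ so that
\begin{equation}\label{eq:diag}
\text{no $\zeta<\alpha$ satisfies}\quad x_\alpha\in F(S_\zeta\cap\alpha)\subset F_\alpha .
\end{equation}

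Fact \ref{fc:seq} gives $I\in[\kappa]^\kappa$ with $x_\alpha\in F(I\cap\alpha)$ for all $\alpha\in I$. Let $J\in[I]^\kappa$ be as in Definition \ref{df:sigma}.

For each $\gamma<\kappa$, take $\zeta$ with $J\cap\gamma\subset S_\zeta\subset I$, and then take $\alpha=\alpha(\gamma)\in J$ above both $\gamma$ and $\zeta$. We have
\[
x_\alpha\in F(I\cap\alpha)\subset F(S_\zeta\cap\alpha)\subset F(J\cap\gamma),
\]
so by \eqref{eq:diag} there is a point
\[
y_\gamma\in F(J\cap\gamma)\setminus F_{\alpha(\gamma)}.
\]
The open neighborhood $X\setminus F_{\alpha(\gamma)}$ of $y_\gamma$ contains no $y_\delta$ with $\delta>\alpha(\gamma)$, because for such $\delta$ we have $y_\delta\in F(J\cap\delta)\subset F_{\alpha(\gamma)}$. Since every member of $[\kappa]^\kappa$ is unbounded in $\kappa$, the points $y_\gamma$ with these neighborhoods contradict Fact \ref{fc:seq}.
\end{proof}

\section{Hereditarily Lindel\"of spaces and Cohen forcing}

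Both proofs in this section reuse the recursion above and its notation.

\begin{proof}[Proof of Theorem \ref{tm:hl}]
Suppose that $\nw(X)\ge\kappa$, and let $\langle S_\zeta:\zeta<\kappa\rangle$ list $[\kappa]^{<\mu}$. Choose $x_\alpha$ and $F_\alpha$ satisfying \eqref{eq:diag}. As $\kappa$ may now be singular, we also add the singletons $\{x_\nu\}$, for $\nu<\alpha$, to the family defeated at stage $\alpha$. This makes the points distinct, so $C(\kappa)$ gives $I\in[\kappa]^\kappa$ with $x_\alpha\in F(I)$ for all $\alpha\in I$.

Some $S_\zeta\subset I$ satisfies $F(S_\zeta)=F(I)$. Otherwise we could recursively pick $\nu_i\in I$ and $z_i\in F(\{\nu_j:j<i\})\setminus F_{\nu_i}$ for $i<\mu$, and the points $z_i$ would form a right-separated subspace of size $\mu$.

From $\kappa^{<\mu}=\kappa$ we get $\cf(\kappa)\ge\mu$, so there is $\alpha\in I$ with $\zeta<\alpha$ and $S_\zeta\subset\alpha$. Then
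\[
x_\alpha\in F(S_\zeta\cap\alpha)=F(I)\subset F_\alpha,
\]
contrary to \eqref{eq:diag}. The last assertion of the theorem follows because $\widehat h(X)\le\omega_1$ for hereditarily Lindel\"of $X$, and $\mathfrak c^\omega=\mathfrak c$.
\end{proof}

In the next proof, the countably closed submodel and the $\Delta$-system argument are taken from \cite{DJ}. Unlike that paper, we do not build a space in the intermediate model, so there is no regularity to verify there and no network to lift back.

\begin{proof}[Proof of Theorem \ref{tm:cohen}]
Let $P=\Fn(\lambda,2)$. If the theorem fails, then by homogeneity there is a name $\dot X$ that every condition forces to be a counterexample. For a large regular $\theta$, use CH to fix $M\prec H(\theta)$ with $P,\dot X\in M$, $M^\omega\subset M$ and $|M|=\omega_1$. Put $A=\lambda\cap M$, so that $P\cap M=\Fn(A,2)$.

By CH, we can list all nice $\Fn(A,2)$-names for subsets of countable ordinals as $\langle\dot S_\zeta:\zeta<\omega_1\rangle$. Each of them is a countable subset of $M$, and hence belongs to $M$. Recursively choose $P$-names $\dot x_\alpha,\dot F_\alpha\in M$ for a point and a closed neighborhood of it so that \eqref{eq:diag} is forced. This is possible by the maximal principle and elementarity, because $\langle\dot S_\zeta,\dot F_\zeta:\zeta<\alpha\rangle\in M$.

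Let $G$ be $P$-generic and $W=V[G\cap M]$. Each statement $\dot x_\alpha\in\dot F_\nu$ is decided by a maximal antichain that belongs to $M$ and, being countable, is contained in $M$. Hence
\[
R=\{\{\nu,\alpha\}:\nu<\alpha<\omega_1,\ x_\alpha\in F_\nu\}\in W.
\]
Now $V[G]$ is an $\Fn(\lambda\setminus A,2)$-extension of $W$. By Fact \ref{fc:seq}, some condition $p$ forces over $W$ that a set $\dot H\subset\omega_1$ is uncountable and satisfies $[\dot H]^2\subset R$. Working in $W$, choose for uncountably many $\alpha$ a condition $p_\alpha\le p$ forcing $\alpha\in\dot H$. The $\Delta$-system lemma gives an uncountable set $I\in W$ of such $\alpha$ on which the $p_\alpha$ are pairwise compatible. As $R\in W$, it follows that $[I]^2\subset R$.

Thus $x_\alpha\in F(I\cap\alpha)$ for all $\alpha\in I$. Every initial segment $I\cap\gamma$ with $\gamma<\omega_1$ lies in $W$, so it is one of the sets $S_\zeta$. The last paragraph of the proof of Theorem \ref{tm:main} therefore applies in $V[G]$ with $J=I$, and gives a contradiction.
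\end{proof}

\end{document}
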